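\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title{Triple correlations of divisor functions with a shorter average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a power saving in the triple divisor problem on average over $N^{1/4+\eps}$ shifts, where Blomer needed $N^{1/3+\eps}$. We also obtain a power saving for almost all individual shifts up to $N^{1/2+\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

The sum $\sum_{n\leq N}\tau(n)\tau(n+h)$ has been known with a power saving error term since the work of Estermann, and spectral theory describes it very precisely \cite{Mo}. No such formula is available for
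$$D_h(N)=\sum_{N\leq n\leq 2N}\tau(n)\tau(n+h)\tau(n-h)$$
with a fixed $h\neq0$. Browning \cite{Br} predicted the leading term and confirmed it on average over $h\leq H$ for $H\geq N^{3/4+\eps}$. Blomer \cite{Bl} used the Kuznetsov formula and the spectral large sieve to obtain a power saving for a smooth average with $H\geq N^{1/3+\eps}$.

Work on Fourier uniformity \cite{MRT,Wa,MRSTT} has since reached much shorter averages at the expense of the error term. For instance, \cite{MRSTT} gives $D_h(N)$ up to a factor $1+o(1)$ for almost all $h\leq N^\eps$. The power saving estimates of that paper which are uniform in the frequency again require $H\geq N^{1/3+\eps}$, and as far as we know this threshold has not been lowered. We lower it to $N^{1/4+\eps}$, beginning with the most concrete case.

\begin{cor}\label{cor1}
Let $W$ be a function of bounded variation supported in $[-2,2]$, let $1\leq H\leq N/3$, and fix an integer $k\geq2$. Then
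\begin{multline*}
\sum_hW\Bigl(\frac hH\Bigr)\sum_{N\leq n\leq2N}\tau_k(n)\tau(n+h)\tau(n-h)=HN\mathcal Q_{k+1}(\log N)\int_{\mathbb R} W(t)\,dt\\
+O\Bigl(N^\eps\bigl(N^{5/4}+NH^{1/2}+H^3N^{-1}+HN^{1-\frac2{k+2}}\bigr)\Bigr),
\end{multline*}
where $\mathcal Q_{k+1}$ is the polynomial of degree $k+1$ in \cite[Corollary 1]{Bl}.
\end{cor}

This saves a power of $N$ throughout the range
$$N^{1/4+\eps}\leq H\leq N^{1-\eps},$$
and it allows a sharp cut-off in $h$. As in \cite{Bl}, it comes from a result on general linear forms. Let $r_q(n)$ be the Ramanujan sum, and put
$$L_q(y)=\log y+2\gamma-2\log q.$$

\begin{theorem}\label{thm2}
Let $W$ be supported in $[-2,2]$ with total variation at most $1$, and let $1\leq H\leq N/3$. For any complex numbers $a_n$ we have
\begin{multline*}
\sum_hW\Bigl(\frac hH\Bigr)\sum_{N\leq n\leq2N}a_n\Bigl(\tau(n+h)\tau(n-h)-\sum_{q=1}^\infty\frac{r_q(2n)}{q^2}L_q(n+h)L_q(n-h)\Bigr)\\
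\ll N^\eps\bigl(N^{3/4}+(HN)^{1/2}\bigr)\|a\|_2.
\end{multline*}
\end{theorem}

The corresponding factor in \cite[Theorem 2]{Bl} is
$$H^2N^{-1/2}+HN^{1/4}+(HN)^{1/2}+NH^{-1/2}.$$
The last term, which causes the threshold $N^{1/3}$, is replaced by $N^{3/4}$. The first two disappear once the main term is written as above. In particular, for every $H\geq N^{1/2}$ the $h$-sum has square-root cancellation in mean square over $n$.

For $H>N^{1/2+\eps}$ we can do without any cancellation between different shifts. Let $\rho_h(q_1,q_2,q_3)$ be the mean value of the periodic function $r_{q_1}(n)r_{q_2}(n+h)r_{q_3}(n-h)$, and put
$$\mathcal M_h(N)=\sum_{q_1,q_2,q_3}\frac{\rho_h(q_1,q_2,q_3)}{q_1q_2q_3}\int_N^{2N}L_{q_1}(t)L_{q_2}(t+h)L_{q_3}(t-h)\,dt.$$
The series converges absolutely. Up to $O(hN^\eps)$ it is $N$ times a cubic polynomial in $\log N$. The leading coefficient is an Euler product with factor $(1-1/p)^2(1+2/p)$ at $p\nmid2h$, as in Browning's prediction.

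\begin{cor}\label{cor3}
For each $\eta>0$ there is $\delta>0$ such that
$$\sum_{1\leq h\leq H}|D_h(N)-\mathcal M_h(N)|\ll_\eta HN^{1-\delta}\qquad(N^{1/2+\eta}\leq H\leq N/3).$$
\end{cor}

Here too the middle factor may be arbitrary. Write
$$\tau_R^\sharp(n)=\sum_{q\leq R}\frac{r_q(n)}qL_q(n).$$

\begin{theorem}\label{thm4}
Let $\eta>0$, $N^{1/2+\eta}\leq H\leq N/3$, $R=N^{1/100}$ and $\delta=\min(\eta/200,10^{-5})$. For any complex numbers $a_n$ we have
$$\sum_{|h|\leq H}\Bigl|\sum_{N\leq n\leq2N}a_n\bigl(\tau(n+h)\tau(n-h)-\tau^\sharp_R(n+h)\tau^\sharp_R(n-h)\bigr)\Bigr|\ll_\eta HN^{1/2-\delta}\|a\|_2.$$
\end{theorem}

The proofs use no spectral theory. As in \cite{MRT}, the triple sum is controlled by exponential sums over intervals of length $H$, and we bound their fourth moment over both position and frequency. For $H\geq N^{1/2}$ this is done by Voronoi summation, the large sieve, and a simple case of the first spacing problem of Bombieri and Iwaniec \cite{BI}. The resulting bound is comparable in strength to the spectral estimates of \cite{Bl} and of Suvitie \cite{Su}.

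The gain in the range comes from a positivity property that is familiar for Gowers norms: suitably normalized, the fourth moment increases with $H$. We may therefore lengthen a short interval to $N^{1/2}$ \emph{before} applying any summation formula. The same argument proves Theorem \ref{thm2}, with no main term, for the Hecke eigenvalues of a holomorphic cusp form of level one (compare \cite{Li,Si}).

Theorem \ref{thm4} is reduced by the pigeonhole principle to the variance of a binary divisor sum in short intervals. Such variances are studied in \cite{IM,Su}. We need a single shift which may exceed the length of the interval, and we give a direct proof.

One expects Theorem \ref{thm2} to hold without the term $N^{3/4}$, which would give a power saving for all $H\geq N^\eps$. We have not been able to prove this, nor to treat a fixed $h$. The term $N^{3/4}$ comes from the diagonal of the fourth moment at length $N^{1/2}$, so a further improvement seems to need a new idea.

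Throughout, $\eps$ is a small positive number that may change from line to line, and implied constants may depend on it. A quantity is negligible if it is $O_A(N^{-A})$ for all $A$. We write $\|\alpha\|$ for the distance to the nearest integer, and a star restricts a sum to primitive residue classes.

\section{Analytic preliminaries}

We first quote two results, \cite[Theorem 1.7]{Ju} and \cite[Lemma 8.1]{BKY}.

\begin{lemma}[Voronoi summation]\label{vor}
For $(a,q)=1$ and $\psi\in C_c^\infty(0,\infty)$ we have
\begin{multline*}
\sum_n\tau(n)e\Bigl(\frac{an}q\Bigr)\psi(n)=\frac1q\int_0^\infty L_q(u)\psi(u)\,du\\
+\frac1q\sum_\pm\sum_{m\geq1}\tau(m)e\Bigl(\mp\frac{\bar am}q\Bigr)\int_0^\infty\psi(u)\mathcal J_\pm\Bigl(\frac{4\pi\sqrt{mu}}q\Bigr)du,
\end{multline*}
where $\mathcal J_+=-2\pi Y_0$ and $\mathcal J_-=4K_0$.
\end{lemma}

For $z\gg1$ we have $\mathcal J_-(z)\ll e^{-z}$ and
\begin{equation}\label{bessel}
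\mathcal J_+(4\pi\sqrt z)=\sum_\pm e(\pm2\sqrt z)j_\pm(z),\qquad z^ij_\pm^{(i)}(z)\ll_i z^{-1/4}.
\end{equation}

\begin{lemma}\label{parts}
Let $Y\geq1$ and $X,U,V,\lambda>0$. Let $\psi$ be smooth and supported in an interval $I$, with $\psi^{(j)}\ll_j XU^{-j}$. Let $\phi$ be real and smooth on $I$, with $|\phi'|\gg\lambda$ and $\phi^{(j)}\ll_j YV^{-j}$ for $j\geq2$. Then
$$\int\psi(u)e(\phi(u))\,du\ll_A|I|X\bigl((V\lambda/\sqrt Y)^{-A}+(U\lambda)^{-A}\bigr).$$
\end{lemma}

We also use the classical large sieve \cite[Theorem 7.7]{IK}. If the frequencies of a trigonometric polynomial $p$ lie in an interval of length $K$, and the points $\theta_i$ are $\delta$-spaced modulo $1$, then $\sum_i|p(\theta_i)|^2\ll(K+\delta^{-1})\int_0^1|p|^2$.

For a finitely supported $f:\mathbb Z\to\mathbb C$ write $\widehat f(\theta)=\sum_nf(n)e(n\theta)$ and $f_k(n)=f(n+k)\overline{f(n)}$. With $w(t)=e^{-\pi t^2}$ define
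$$F[f](x,\alpha)=\sum_nf(n)w\Bigl(\frac{n-x}H\Bigr)e(n\alpha),\qquad U_H(f)=\frac2H\iint|F[f]|^4.$$
Here and below $\iint$ denotes integration over $x\in\mathbb R$ and $\alpha\in\mathbb R/\mathbb Z$.

\begin{lemma}\label{mono}
$U_H(f)$ is a non-decreasing function of $H$.
\end{lemma}

\textbf{Proof.} We have $\int w(u)w(u+s)w(u+t)w(u+s+t)\,du=\frac12w(s)w(t)$. Hence $U_H(f)=U(H,H)$, where
$$U(H_1,H_2)=\sum_{h,k}w\Bigl(\frac h{H_1}\Bigr)w\Bigl(\frac k{H_2}\Bigr)\sum_nf(n)\overline{f(n+h)f(n+k)}f(n+h+k).$$
For fixed $k$, the sum over $h$ and $n$ equals $\int_0^1|\widehat{f_k}(\theta)|^2\sum_hw(h/H_1)e(h\theta)\,d\theta$. This is non-negative by Poisson summation. So $U(H_1,H_2)$ is non-decreasing in $H_2$, and by symmetry in $H_1$. \qed\medskip

Fix a smooth real function $\omega$ that is supported in $[N/8,4N]$, equals $1$ on $[N/4,3N]$, and satisfies $\omega^{(j)}\ll_jN^{-j}$. Put
$$\Delta_R=(\tau-\tau_R^\sharp)\omega.$$
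Since $|r_q(n)|\leq(q,n)$, we have $\tau_R^\sharp\omega,\ \Delta_R\ll N^\eps$ for $R\leq N$.

\begin{lemma}\label{rama}
There is a smooth function $\ell$ on $(0,\infty)$, vanishing on $[2,\infty)$, such that
\begin{equation}\label{expansion}
\tau(n)=\sum_q\frac{r_q(n)}q\,\ell\Bigl(\frac q{\sqrt n}\Bigr),\qquad \Bigl(y\frac d{dy}\Bigr)^j\bigl(\ell(y)-2\gamma+2\log y\bigr)\ll_{j,A}y^A
\end{equation}
for $j\geq0$ and $A\geq1$. If $1\leq R\leq N^{1/2}$ and $I$ is an arc of length $1/H\leq1$, then
\begin{equation}\label{L2}
\int_I|\widehat{\Delta_R}(\theta)|^2d\theta\ll N^{1+\eps}(H^{-1}+R^{-2}).
\end{equation}
\end{lemma}

\textbf{Proof.} As in \cite{Bl}, choose a smooth $V$ vanishing on $[2,\infty)$ with $V(y)+V(1/y)=2$. Then $\tau(n)=\sum_{d\mid n}V(d/\sqrt n)$. Inserting $\mathbf 1_{d\mid n}=d^{-1}\sum_{q\mid d}r_q(n)$ gives the expansion with $\ell(y)=\sum_mV(my)/m$. The Mellin transform $\widetilde V$ is odd, and its only pole is a simple one at $0$ with residue $2$. The estimate in \eqref{expansion} follows on moving the contour in $\ell(y)=\frac1{2\pi i}\int_{(1)}\widetilde V(s)\zeta(1+s)y^{-s}ds$ to $\Re s=-A$.

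It follows that $\Delta_R(n)=\sum_{q\leq4\sqrt N}r_q(n)c_q(n)$, where $c_q$ is supported in $[N/8,4N]$ and $c_q^{(j)}\ll N^{-j}\log N/\max(q,R)$. The fractions $a/q$ involved are $(16N)^{-1}$-spaced, so Poisson summation and Cauchy's inequality give
$$|\widehat{\Delta_R}(\theta)|^2\ll N^{2+\eps}\sum_{q\leq4\sqrt N}\ \sumstar_{a\bmod q}\frac{(1+N\|\theta-a/q\|)^{-2}}{\max(q,R)^2}.$$
An arc of length $1/H$ contains $O(1+P^2/H)$ fractions with $q\leq P$. The sum of $\max(q,R)^{-2}$ over any such arc is therefore $O(R^{-2}+H^{-1}\log N)$. Integrating over $I$ gives \eqref{L2}. \qed\medskip

The dual sums in Lemma \ref{vor} will be expressed through
$$G_{\mathcal B}(\theta,v)=\sum_{m\in\mathcal B}\tau(m)e(m\theta)\mathcal J_+(4\pi\sqrt{mv}).$$

\begin{lemma}\label{spacing}
Let $M,Y\gg1$, and let $\mathcal B\subseteq[M,2M]$ be a set of consecutive integers. Then
$$\int_{v\asymp Y}\int_0^1|G_{\mathcal B}(\theta,v)|^4d\theta\,dv\ll M^{\eps-1}|\mathcal B|\bigl(|\mathcal B|+M^{3/2}Y^{-1/2}\bigr).$$
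\end{lemma}

\textbf{Proof.} We treat the two signs in \eqref{bessel} separately and insert a smooth majorant in $v$. The $\theta$-integral leaves the quadruples $m$, $m+s$, $m+t$, $m+s+t$ in $\mathcal B$. For these
$$|\sqrt m-\sqrt{m+s}-\sqrt{m+t}+\sqrt{m+s+t}|\asymp|st|M^{-3/2}.$$
Integration by parts in the variable $\sqrt v$ bounds the $v$-integral by $O(M^{-1}(1+|st|/X)^{-2})$, where $X=M^{3/2}Y^{-1/2}$. The lemma follows from
$$\sum_{|s|,|t|\leq|\mathcal B|}(1+|st|/X)^{-2}\ll|\mathcal B|+XM^\eps.\eqno\qed$$

The last lemma of this section is needed only for Theorem \ref{thm4}.

\begin{lemma}\label{kloost}
Let $P^{1.99}\leq M\leq P^2$, let $k$ be an integer with $0<|k|\leq P^{2.1}$, and let $|z_q|\leq1$. Then
$$\sum_{|r|\leq M}\Bigl|\sum_{P<q\leq2P}z_qS(k,r;q)\Bigr|^2\ll P^{3+\eps}M^{1/2}.$$
\end{lemma}

\textbf{Proof.} Put $K=P^2/M\leq P^{1/100}$, and set $z_q=0$ outside $(P,2P]$. Choose an even Schwartz function $\phi\geq\mathbf 1_{[-1,1]}$ whose Fourier transform $\widehat\phi$ is supported in $[-1,1]$. By Poisson summation, the left side is at most
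$$M\sum_{q,q'}z_q\overline{z_{q'}}\sumstar_{b\bmod q}\ \sum_{\substack{b'\in\mathbb Z\\(b',q')=1}}e\Bigl(k\Bigl(\frac{\bar b}q-\frac{\bar b'}{q'}\Bigr)\Bigr)\widehat\phi\Bigl(\frac{Ms}{qq'}\Bigr),\qquad s=bq'-b'q.$$
The terms with $s=0$ give $O(MP^2)$, which is admissible. By symmetry it remains to consider $1\leq s\leq4K$.

Choose integers with $ab-cq=a'b'-c'q'=1$, and write
$$\begin{pmatrix}a&-c\\-q&b\end{pmatrix}\begin{pmatrix}b'&c'\\q'&a'\end{pmatrix}=\begin{pmatrix}\nu&*\\s&\nu'\end{pmatrix}.$$
Then $\nu\nu'\equiv1\pmod s$, $q'=\nu q+as$ and $q=\nu'q'-a's$. Therefore
$$\frac aq-\frac{a'}{q'}=\frac1s\Bigl(\frac q{q'}+\frac{q'}q\Bigr)-\frac{\nu+\nu'}s.$$
For fixed $q,q',s$, the pairs $(b,b')$ correspond bijectively to the primitive classes $\nu\bmod s$ for which $a=(q'-\nu q)/s$ is an integer coprime to $q$. The inverse map chooses $b,c$ with $ab-cq=1$ and puts $b'=\nu b+cs$. We remove the condition $(a,q)=1$ by M\"obius inversion. It then suffices to show that
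\begin{equation}\label{goal}
\sum_{s\leq4K}\sum_{d\leq2P}|\mathcal A(s,d)|\ll P^{2+\eps}K^{1/2},
\end{equation}
where
$$\mathcal A(s,d)=\sumstar_{\nu\bmod s}e\Bigl(-\frac{k(\nu+\bar\nu)}s\Bigr)\sum_{q'\equiv\nu q\,(s)}z_{dq}\overline{z_{dq'}}\,\widehat\phi\Bigl(\frac{Ms}{d^2qq'}\Bigr)e\Bigl(\frac ks\Bigl(\frac q{q'}+\frac{q'}q\Bigr)\Bigr).$$
Now $q,q'\asymp X:=P/d$. Trivially $\mathcal A(s,d)\ll X^2+sX$, so the terms with $d>K$ contribute $O(P^2)$. We may thus assume $X\geq P^{0.99}$.

Suppose first that $|k|\leq P^{3/2}$. Split the ranges of $q$ and $q'$ into intervals of length $sY$, where $Y=\lfloor P^{1/10}\rfloor$. On a product of two such intervals, the last two factors in $\mathcal A$ equal a bounded function of $q$ times a bounded function of $q'$. The error in this approximation is $O(|k|sY^2X^{-2}+sY/X)=O(P^{-1/4})$. What remains on each box has the form
$$\sumstar_{\nu\bmod s}e\Bigl(-\frac{k(\nu+\bar\nu)}s\Bigr)\sum_{u\bmod s}\alpha(u)\beta(\nu u),\qquad\alpha,\beta\ll Y.$$
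The unitary action of $(\mathbb Z/s\mathbb Z)^*$ on $\ell^2(\mathbb Z/s\mathbb Z)$ decomposes into characters. So this expression is $O(sY^2\mathfrak K(s))$, where
$$\mathfrak K(s)=\max_{\chi\bmod s}\Bigl|\sumstar_{\nu\bmod s}\chi(\nu)e\Bigl(\frac{k(\nu+\bar\nu)}s\Bigr)\Bigr|\leq s\prod_{p\,\|\,s,\ p\nmid k}2p^{-1/2}.$$
Here we used the Chinese remainder theorem and Weil's bound $2\sqrt p$ for twisted Kloosterman sums \cite{We}. Hence $\mathcal A(s,d)\ll X^2(\mathfrak K(s)/s+P^{-1/4})$. Write $s=s_1s_2s_3$, where $s_1$ is the product of the primes in the last display, $s_2\mid k$, and $s_3$ is squarefull. This shows $\sum_{s\leq4K}\mathfrak K(s)/s\ll P^\eps K^{1/2}$, and \eqref{goal} follows.

Suppose next that $|k|>P^{3/2}$. We fix $\nu$ and the class of $q$ modulo $s$, and separate the variables in $\widehat\phi$ by Mellin inversion. This bounds $\mathcal A(s,d)$ by $O(s^2)$ times the supremum of
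$$\mathcal T=\Bigl|\sum_{q,q'\asymp X}\alpha_q\beta_{q'}e\Bigl(\frac ks\Bigl(\frac q{q'}+\frac{q'}q\Bigr)\Bigr)\Bigr|$$
over $|\alpha_q|,|\beta_{q'}|\leq1$. Split the range of $q'$ into intervals of length $Y=P^{1/2}$, and apply Cauchy's inequality to the sum over these intervals and over $q$. For two values of $q'$ at distance $j\geq1$, the resulting phase has second derivative of size $\lambda_j=|k|j/(sX^3)$ in $q$. Van der Corput's second derivative test gives
$$\mathcal T^2\ll\frac{X^3}Y\Bigl(X+\sum_{j\leq Y}\bigl(X\lambda_j^{1/2}+\lambda_j^{-1/2}\bigr)\Bigr)\ll X^4P^{-0.18}.$$
The contribution to \eqref{goal} is therefore $O(K^3P^{1.91})=O(P^2)$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec3}

The main step is the following fourth moment estimate. Its proof also provides formulas that we use again in Section \ref{sec5}.

\begin{lemma}\label{fourth}
For $1\leq H\leq N$ we have $U_H(\Delta_{\sqrt H})\ll N^\eps(NH+N^{3/2})$.
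\end{lemma}

All short sums below decay faster than any power of $|x|$ for $|x|\geq N^{1+\eps}$. Integrating a pointwise bound over $x$ therefore costs a factor $N^{1+\eps}$. Put $Q=H^{1/2}$ and $\Omega(\alpha)=(1+H\|\alpha\|)^{-2}$. For a reduced fraction $\xi=a/q\in\mathbb Q/\mathbb Z$ with $q\leq N$, define
$$t_\xi(n)=\omega(n)\frac{L_q(n)}qe(-n\xi),\qquad T_q(x,\beta)=\frac1q\int\omega(u)L_q(u)w\Bigl(\frac{u-x}H\Bigr)e(\beta u)\,du.$$
Then $\tau_R^\sharp\omega$ is the sum of the $t_\xi$ with $q\leq R$. Poisson summation and integration by parts give
\begin{equation}\label{T}
F[t_\xi](x,\alpha)=\sum_{j\in\mathbb Z}T_q(x,\alpha-\xi+j),\qquad T_q(x,\beta)\ll_A\frac{H\log N}{q(1+H|\beta|)^A}.
\end{equation}
The fractions with $q\leq Q$ are $1/H$-spaced, so $\sum_\xi\Omega(\alpha-\xi)\ll1$ when the sum runs over them.\medskip

\textbf{Proof of Lemma \ref{fourth}.} Assume first that $H\geq N^{1/2}$, and put $Z=N/H\leq H$. The Farey dissection of order $Q$ divides the circle into arcs
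\begin{equation}\label{farey}
\mathfrak M(a/q)=\Bigl\{\frac aq+\beta:\ -\frac1{q(q+q_-)}<\beta\leq\frac1{q(q+q_+)}\Bigr\},\qquad q\leq Q,
\end{equation}
where $Q-q<q_\pm\leq Q$ and $aq_\pm\equiv\mp1\pmod q$. Such an arc contains all points with $|\beta|<1/(2qQ)$, and only points with $|\beta|<1/(qQ)$.

Let $\alpha=a/q+\beta\in\mathfrak M(a/q)$, and apply Lemma \ref{vor} to $F[\tau\omega](x,\alpha)$. Since $\sqrt N/q\geq\sqrt Z\geq1$, the terms with $\mathcal J_-$ are $O(H^{1/2}e^{-\sqrt Z})$. In the terms with $\mathcal J_+$ we insert \eqref{bessel}, which gives the phases $\beta u\pm2\sqrt{mu}/q$. We apply Lemma \ref{parts} with $U=H$, $V=N$ and $Y=\sqrt{mN}/q$. For $m>M:=N^\eps Z$ we can take $\lambda=\sqrt m/(q\sqrt N)$. Both $U\lambda$ and $V\lambda/\sqrt Y$ are then at least $(m/Z)^{1/4}$, so these $m$ are negligible. Up to a negligible error we obtain
\begin{equation}\label{decomp}
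F[\tau\omega](x,\alpha)=T_q(x,\beta)+E(x,\alpha)+O(H^{1/2}e^{-\sqrt Z}),
\end{equation}
where, with $G=G_{[1,M]}$,
\begin{equation}\label{E}
E(x,\alpha)=\frac1q\int\omega(u)\,G\Bigl(-\frac{\bar a}q,\frac u{q^2}\Bigr)w\Bigl(\frac{u-x}H\Bigr)e(\beta u)\,du.
\end{equation}
We claim that
\begin{equation}\label{E4}
\iint|E|^4\ll N^{1+\eps}H^2.
\end{equation}

It is enough to consider the arcs with $P\leq q<2P$ for some $1\leq P\leq Q$. Put $K=1+PZ/Q$. We first show that, for given $x$ and $\alpha$, only the $m$ in an interval of length $O(N^\eps K)$ contribute to \eqref{E}.

Up to a negligible error, we may restrict $u$ smoothly to $|u-x|\leq N^\eps H$. Since $q^2\beta^2\leq1/H$, the number $q^2\beta^2u$ then stays in an interval of length $O(N^\eps)$. If $m\leq M$ has distance $d$ from this interval, the derivative of either phase has absolute value at least
$$\frac{|m-q^2\beta^2u|}{q\sqrt u\,(\sqrt m+q|\beta|\sqrt u)}\gg\lambda:=\frac{N^{-\eps}d}{qZQ}.$$
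As $Y\ll N^\eps ZQ/q$, we find $U\lambda\gg N^{-\eps}d/K$ and $V\lambda/\sqrt Y\gg N^{-\eps}d/\sqrt K$. Lemma \ref{parts} now gives the asserted localization.

Divide $[1,M]$ into dyadic ranges, and each range into blocks $\mathcal B$ of $\lfloor K\rfloor$ consecutive integers, the last block possibly shorter. Let $E_{\mathcal B}$ be \eqref{E} with $G_{\mathcal B}$ in place of $G$. At any point only $O(N^\eps)$ blocks are non-negligible. Hence $|E|^4\ll N^\eps\sum_{\mathcal B}|E_{\mathcal B}|^4$ up to a negligible error.

For any function $g$, the inequalities of Hausdorff--Young and H\"older give
$$\int_{\mathbb R}\int_{\mathbb R}\Bigl|\int g(u)w\Bigl(\frac{u-x}H\Bigr)e(\beta u)\,du\Bigr|^4d\beta\,dx\ll H^3\int|g(u)|^4du.$$
We apply this on each arc, extending the $\beta$-integral to $\mathbb R$, and substitute $u=q^2v$. The contribution of our arcs to \eqref{E4} is then
$$\ll\frac{N^\eps H^3}{P^2}\sum_{\mathcal B}\int_{v\asymp N/P^2}\sum_{q<2P}\ \sumstar_{a\bmod q}\Bigl|G_{\mathcal B}\Bigl(-\frac{\bar a}q,v\Bigr)\Bigr|^4dv.$$
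The frequencies of $G_{\mathcal B}(\cdot,v)^2$ lie in an interval of length $2K$. By the large sieve, the sum over $q$ and $a$ is $\ll(K+P^2)\int_0^1|G_{\mathcal B}(\theta,v)|^4d\theta$. Moreover $M^{3/2}(N/P^2)^{-1/2}\ll N^\eps K$, so Lemma \ref{spacing} gives
$$\sum_{\mathcal B}\int_{v\asymp N/P^2}\int_0^1|G_{\mathcal B}(\theta,v)|^4d\theta\,dv\ll N^\eps K.$$
Since $K\ll Z$ and $K/P\leq1+Z/Q$, the total is
$$\ll N^\eps H^3\Bigl(K+\frac{K^2}{P^2}\Bigr)\ll N^\eps H^3\Bigl(Z+\frac{Z^2}H\Bigr)\ll N^{1+\eps}H^2.$$
This proves \eqref{E4}.

We now subtract $F[\tau_Q^\sharp\omega]$ from \eqref{decomp}. By \eqref{T}, the term $t_{a/q}$ cancels $T_q(x,\beta)$ up to a negligible error. Any other fraction $\xi'=a'/q'$ with $q'\leq Q$ satisfies
\begin{equation}\label{away}
\|\alpha-\xi'\|\geq\frac1{2q'Q},
\end{equation}
because $\alpha\notin\mathfrak M(\xi')$. So \eqref{T} with $A=3$ gives $F[t_{\xi'}](x,\alpha)\ll Q\,\Omega(\alpha-\xi')\log N$. Summing over $\xi'$, we obtain $F[\Delta_Q]=E+O(N^\eps H^{1/2})$. By \eqref{E4}, it follows that $U_H(\Delta_Q)\ll N^{1+\eps}H$.

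Now let $H<N^{1/2}$, and write $\Delta_Q=\Delta_{N^{1/4}}+g$. Lemma \ref{mono} and the case just treated give
$$U_H(\Delta_{N^{1/4}})\leq U_{N^{1/2}}(\Delta_{N^{1/4}})\ll N^{3/2+\eps}.$$
The function $g$ is the sum of the $t_\xi$ with $Q<q\leq N^{1/4}$. By \eqref{T}, those with $q\asymp P$ contribute $\ll N^\eps(H/P)(1+P^2/H)$ to $F[g]$. Hence $F[g]\ll N^{1/4+\eps}$. Also $\iint|F[g]|^2\ll H\|g\|_2^2\ll N^{1+\eps}H$, and so $U_H(g)\ll N^{3/2+\eps}$. The lemma follows from Minkowski's inequality. \qed\medskip

To deduce the theorem, put
\begin{align*}
\Lambda(f,g)(n)&=\sum_hW(h/H)f(n+h)g(n-h),\\
\Lambda_\theta(f,g)(n)&=\sum_hw(h/H)^2e(h\theta)f(n+h)g(n-h).
\end{align*}
Then $\Lambda=\int_0^1c(\theta)\Lambda_\theta\,d\theta$, where partial summation gives
$$c(\theta)=\sum_h\frac{W(h/H)}{w(h/H)^2}e(-h\theta)\ll\min(H,\|\theta\|^{-1}).$$
In particular $\int_0^1|c|\ll\log N$. By orthogonality,
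$$\int_0^1F[f](x,\alpha+\theta)F[g](x,\alpha)e(-2n\alpha)\,d\alpha=w\Bigl(\frac{n-x}H\Bigr)^2e(n\theta)\Lambda_\theta(f,g)(n).$$
We apply Bessel's inequality, integrate over $x$, and use Cauchy's inequality in $\theta$. For any finite family of pairs $(f^i,g^i)$ this yields
\begin{equation}\label{vN}
\Bigl\|\sum_i\Lambda(f^i,g^i)\Bigr\|_2^2\ll\frac{N^\eps}H\int_0^1|c(\theta)|\iint\Bigl|\sum_iF[f^i](x,\alpha+\theta)F[g^i](x,\alpha)\Bigr|^2d\theta.
\end{equation}

Write $\tau\omega=f+t$, where $f=\Delta_Q$ and $t=\sum_\xi t_\xi$. From now on $\xi=a/q$ and $\xi'=a'/q'$ run over fractions with $q,q'\leq Q$. For $N\leq n\leq2N$ we have $\omega(n\pm h)=1$, so the $h$-sum in the theorem is
$$\Lambda(f,f)+\Lambda(f,t)+\Lambda(t,f)+\sum_{\xi\neq\xi'}\Lambda(t_\xi,t_{\xi'})+\sum_\xi\Lambda(t_\xi,t_\xi).$$
By \eqref{vN}, Cauchy's inequality and Lemma \ref{fourth},
\begin{equation}\label{ff}
\|\Lambda(f,f)\|_2^2\ll N^\eps U_H(f)\ll N^\eps(NH+N^{3/2}).
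\end{equation}

For the mixed terms, Plancherel's theorem and \eqref{L2} give, uniformly in $\alpha$,
$$\int_{\mathbb R}|F[f](x,\alpha)|^2dx=H^2\int_{\mathbb R}|\widehat f(\alpha+\beta)|^2w(H\beta)^2d\beta\ll N^{1+\eps}H.$$
By \eqref{T} and Cauchy's inequality, $\sup_x|F[t](x,\alpha)|^2\ll N^\eps\sum_\xi H^2q^{-2}\Omega(\alpha-\xi)$. The integral of this over $\alpha$ is $O(N^\eps H)$. Hence \eqref{vN} shows that
$$\|\Lambda(f,t)\|_2^2+\|\Lambda(t,f)\|_2^2\ll N^{1+\eps}H.$$

For the terms with $\xi\neq\xi'$, the integrand in \eqref{vN} is in the same way
$$\ll N^\eps\sum_{\xi\neq\xi'}\frac{H^4}{(qq')^2}\Omega(\alpha+\theta-\xi)\Omega(\alpha-\xi').$$
The $\alpha$-integral of the last two factors is $\ll H^{-1}\Omega(\theta-\xi+\xi')$, and
$$\int_0^1|c(\theta)|\,\Omega(\theta-\xi+\xi')\,d\theta\ll\frac{\log N}{H\|\xi-\xi'\|}.$$
For given $q$ and $q'$, the difference $\xi-\xi'$ is a multiple of $1/[q,q']$, and it takes each value at most $(q,q')$ times. Therefore
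$$\Bigl\|\sum_{\xi\neq\xi'}\Lambda(t_\xi,t_{\xi'})\Bigr\|_2^2\ll N^{1+\eps}H\sum_{\xi\neq\xi'}\frac1{(qq')^2\|\xi-\xi'\|}\ll N^{1+\eps}H\sum_{q,q'\leq Q}\frac1{qq'}\ll N^{1+\eps}H.$$

Finally, for $N\leq n\leq2N$,
$$\sum_\xi\Lambda(t_\xi,t_\xi)(n)=\sum_hW\Bigl(\frac hH\Bigr)\sum_{q\leq Q}\frac{r_q(2n)}{q^2}L_q(n+h)L_q(n-h).$$
Since $|r_q(2n)|\leq(q,2n)$, completing the $q$-sum costs $O(N^\eps H/Q)=O(N^\eps H^{1/2})$ for each $n$. The total error thus has mean square sum $O(N^\eps(NH+N^{3/2}))$ over $N\leq n\leq 2N$, and the theorem follows from Cauchy's inequality.\medskip

\textbf{Remark.} Let $\lambda(n)$ be the normalized Hecke eigenvalues of a holomorphic cusp form of level one. Its Voronoi formula has no main term and no $K$-Bessel term, and the kernel satisfies \eqref{bessel}. By Deligne's bound, Lemma \ref{spacing} also holds for $\lambda$. So \eqref{E4} and Lemma \ref{mono} give \eqref{ff} for $f=\lambda\omega$. This is the cuspidal result mentioned in the introduction.

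\section{Proof of Corollary \ref{cor1}}

We apply Theorem \ref{thm2} with $a_n=\tau_k(n)$, so that $\|a\|_2\ll N^{1/2+\eps}$. This gives the first two error terms. Next,
$$L_q(n+h)L_q(n-h)=L_q(n)^2+O\bigl(H^2N^{-2}\log(qN)\bigr),$$
and the error here contributes $O(H^3N^{\eps-1})$. Also $\sum_hW(h/H)=H\int W+O(1)$. The remaining sum does not involve $H$. It is evaluated by Perron's formula in \cite[Section 4]{Bl}, with the result
$$\sum_{N\leq n\leq2N}\tau_k(n)\sum_q\frac{r_q(2n)}{q^2}L_q(n)^2=N\mathcal Q_{k+1}(\log N)+O\bigl(N^{1-\frac2{k+2}+\eps}\bigr).$$
The corollary follows.

\section{Proof of Theorem \ref{thm4}}\label{sec5}

In this section $f=\Delta_R$ with $R=N^{1/100}$. We begin with the binary problem.

\begin{lemma}\label{binary}
Fix $0<\kappa\leq10^{-3}$, and let $H=N^{1/2+\kappa}$ and $B=N^{\kappa/10}$. Put $\Sigma_k(x)=\sum_nf_k(n)w((n-x)/H)^2$. For integers $0<|k|\leq BH$ we have
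$$\int_{\mathbb R}|\Sigma_k(x)|^2dx\ll N^{1+\eps}H^2B^{-1}.$$
\end{lemma}

\textbf{Proof.} We keep the notation of Section \ref{sec3} and start from
$$\Sigma_k(x)=\int_0^1F[f](x+k,\alpha)\overline{F[f](x,\alpha)}e(-k\alpha)\,d\alpha.$$
By \eqref{T}, \eqref{decomp} and \eqref{away}, on the arc $\mathfrak M(a/q)$ we have $F[f]=T+E$ up to a negligible error. Here $T=T_q(x,\beta)$ if $q>R$, and $T=0$ otherwise.

Let $\mathfrak N$ be the union of the arcs with $q\leq Q/B$. Its measure is $O(1/B)$, and \eqref{T} gives
$$\int_{\mathfrak N}|T|^{4/3}d\alpha\ll N^\eps\sum_{q\leq Q/B}\frac qH\Bigl(\frac Hq\Bigr)^{4/3}\ll N^\eps\Bigl(\frac HB\Bigr)^{2/3}.$$
By H\"older's inequality and \eqref{E4}, each of the three products on $\mathfrak N$ that contain $E$ has squared $L^2(dx)$-norm $O(N^{1+\eps}H^2/B)$. In the product of the two terms $T$, the range $|\beta|\geq1/(2qQ)\geq B/(2H)$ is negligible. For smaller $\beta$ the sum over $a$ is complete and equals $r_q(k)$. As $k\neq0$, this product contributes
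$$\ll N^\eps H\sum_{q>R}\frac{(q,k)}{q^2}\ll\frac{N^\eps H}R$$
for each $x$, which is admissible.

Now let $Q/B<q\leq Q$, so that $|\beta|\leq B/H$. Here $T+E$ is given by \eqref{E} with $G$ replaced by
$$G^*(\theta,v)=\log v+2\gamma+G(\theta,v).$$
We insert this for both factors, with integration variables $u'$ and $u$, and substitute $u=x+Ht$ and $u'=u+q^2l$. The Jacobian and the two factors $1/q$ combine to $H$. The Gaussians become $w(t)w(t+(q^2l-k)/H)$, so we may assume $|t|\leq N^\eps$ and $|l|\leq2B^3$. We separate the variables in $\omega(u+q^2l)$ by Fourier inversion, at bounded cost.

For given $q$ and $\beta$, the condition \eqref{farey} restricts $\bar a$ to an interval modulo $q$. Following Kloosterman, we expand its indicator function as $\sum_{|j|\leq q/2}c_j(q,\beta)e(j\bar a/q)$, with $c_j\ll(1+|j|)^{-1}$. By Minkowski's inequality, the contribution of these arcs to $\Sigma_k$ has squared $L^2(dx)$-norm $O(N^\eps B^8\sup\mathcal I)$, where
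$$\mathcal I=\int_{N/8}^{4N}\Bigl|\sum_{Q/B<q\leq Q}z_q\sumstar_{a\bmod q}e\Bigl(-\frac{ka}q\Bigr)\Phi\Bigl(-\frac{\bar a}q,\frac u{q^2}\Bigr)\Bigr|^2du$$
and
$$\Phi(\theta,v)=e(-j\theta)\,G^*(\theta,v+l)\overline{G^*(\theta,v)}\,\mathbf 1_{[Z/8,\,4B^2Z]}(v).$$
The supremum is over $|z_q|\leq1$, $|j|\leq Q$ and $|l|\leq2B^3$.

Write $\Phi(\theta,v)=\sum_{|r|\leq2M}\phi_r(v)e(r\theta)$. Since $M=N^\eps Z$, Cauchy's inequality and Lemma \ref{spacing}, applied to dyadic ranges of $m$ and $v$, give
$$\sum_r\int_0^\infty|\phi_r(v)|^2\frac{dv}v\ll N^\eps.$$
The sum over $a$ in $\mathcal I$ equals $\sum_r\phi_r(u/q^2)S(k,r;q)$. Put $\widetilde\phi_r(y)=\int_0^\infty\phi_r(v)v^{iy-1}dv$. Plancherel's theorem for the Mellin transform and Cauchy's inequality give
\begin{align*}
\mathcal I&\ll N\int_{\mathbb R}\Bigl|\sum_r\widetilde\phi_r(y)\sum_qz_qq^{2iy}S(k,r;q)\Bigr|^2dy\\
&\ll N^{1+\eps}\sup_y\sum_{|r|\leq2M}\Bigl|\sum_qz_qq^{2iy}S(k,r;q)\Bigr|^2.
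\end{align*}
We split the $q$-sum into ranges $(P,2P]$ with $Q/B\leq P\leq Q$. Then $P\geq N^{1/4}$, $1\leq P^2/(2M)\leq N^{2\kappa}$ and $|k|\leq B^3P^2$. So Lemma \ref{kloost} applies, and
$$\mathcal I\ll N^{1+\eps}Q^3M^{1/2}\ll N^{1+\eps}H^2B^{-10}.$$
This proves the lemma. \qed\medskip

Now let $H$ be as in Theorem \ref{thm4}. Put $\kappa=\min(\eta/2,10^{-3})$, $H_0=N^{1/2+\kappa}$ and $B=N^{\kappa/10}$, so that $BH_0\leq H$. The difference in the theorem equals
$$f(n+h)\tau(n-h)+\tau_R^\sharp(n+h)f(n-h).$$
By duality, Cauchy's inequality and the symmetry $h\mapsto-h$, it suffices to prove
\begin{equation}\label{S}
\mathcal S:=\sum_n\Bigl|\sum_{|h|\leq H}b(h)f(n+h)g(n-h)\Bigr|^2\ll N^{1+\eps}H^2B^{-1/4}
\end{equation}
for $g\in\{\tau\omega,\tau_R^\sharp\omega\}$ and any $|b|\leq1$ supported in $[-H,H]$. Indeed, \eqref{S} gives a saving $B^{-1/8}=N^{-\kappa/80}$ in the theorem, and $\delta=\kappa/100$.

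Opening the square and using Cauchy's inequality and Parseval's identity, we get
\begin{align*}
\mathcal S&=\sum_{|k|\leq2H}\sum_mg_{-k}(m)\sum_hb_k(h)f_k(m+2h)\\
&\ll N^{1/2+\eps}\sum_{|k|\leq2H}\Bigl(\int_0^1|\widehat{f_k}(\theta)|^2|\widehat{b_k}(-2\theta)|^2d\theta\Bigr)^{1/2}.
\end{align*}
Divide the circle into $\lceil H\rceil$ equal arcs $I$. The large sieve gives $\sum_I\sup_{\theta\in I}|\widehat{b_k}(-2\theta)|^2\ll H^2$. Hence
\begin{equation}\label{Smu}
\mathcal S\ll N^{1/2+\eps}H^{3/2}\Bigl(\sum_{|k|\leq2H}\mu_k\Bigr)^{1/2},\qquad\mu_k=\max_I\int_I|\widehat{f_k}(\theta)|^2d\theta.
\end{equation}

For each $k$, choose a multiple $\theta_k\in[0,1)$ of $1/\lceil H_0\rceil$ such that a maximizing arc lies within $2/H_0$ of $\theta_k$. We sort the $k$ into $O(H/B)$ classes $\mathcal K$. In each class, $\theta_k$ takes a single value $\theta$, and $k$ lies in an interval of length $BH_0$.

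Fix a class. For $x\in\mathbb R$ consider the inner product
$$\langle y,z\rangle_x=\sum_ny(n)\overline{z(n)}\,w\Bigl(\frac{n-x}{H_0}\Bigr)^2,$$
and put $y^k(n)=f(n+k)$ and $z(n)=f(n)e(-n\theta)$. By Plancherel's theorem,
$$\mu_k\ll H_0^{-2}\int_{\mathbb R}|\langle y^k,z\rangle_x|^2dx\qquad(k\in\mathcal K).$$
The operator norm of a Gram matrix is at most its Hilbert--Schmidt norm, so
$$\sum_{k\in\mathcal K}|\langle y^k,z\rangle_x|^2\leq\langle z,z\rangle_x\Bigl(\sum_{k,k'\in\mathcal K}|\langle y^k,y^{k'}\rangle_x|^2\Bigr)^{1/2}.$$
The frequency $\theta$ has now disappeared. We have $\langle y^k,y^{k'}\rangle_x=\Sigma_{k-k'}(x+k')$ and $\langle z,z\rangle_x=\Sigma_0(x)$, where $\Sigma_k$ is formed with $H_0$ in place of $H$. We integrate over $x$ and apply Cauchy's inequality. Lemma \ref{binary} treats $k\neq k'$, and trivially $\int|\Sigma_0|^2\ll N^{1+\eps}H_0^2$. This gives
$$\sum_{k\in\mathcal K}\mu_k\ll N^{1+\eps}\bigl(|\mathcal K|^{1/2}+|\mathcal K|B^{-1/2}\bigr).$$
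Summing over the $O(H/B)$ classes, we obtain $\sum_k\mu_k\ll N^{1+\eps}HB^{-1/2}$. Together with \eqref{Smu} this proves \eqref{S}, and hence the theorem.

\section{Proof of Corollary \ref{cor3}}

By Theorem \ref{thm4} with $a_n=\tau(n)$, it is enough to show for $1\leq h\leq N/3$ that
\begin{equation}\label{last}
\sum_{N\leq n\leq2N}\tau(n)\tau_R^\sharp(n+h)\tau_R^\sharp(n-h)=\mathcal M_h(N)+O(N^{1+\eps}R^{-1}).
\end{equation}
We insert \eqref{expansion} for $\tau(n)$, with summation variable $q_1\leq3\sqrt N$. For $q_2,q_3\leq R$, the function $r_{q_1}(n)r_{q_2}(n+h)r_{q_3}(n-h)$ has period $q_1q_2q_3$. Its absolute value has mean at most $\tau(q_1)R^2$. By partial summation, we may replace it by its mean $\rho_h$ and replace the $n$-sum by an integral. The total error is $O(N^{1/2+\eps}R^4)$.

Since $\rho_h=0$ unless $q_1\mid q_2q_3$, only $q_1\leq R^2$ remain. For these, $\ell(q_1/\sqrt t)$ differs negligibly from $L_{q_1}(t)$. We thus arrive at the part $q_2,q_3\leq R$ of the series $\mathcal M_h(N)$.

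It remains to bound the tail. By the Chinese remainder theorem, $\rho_h$ is a product of local factors. If the exponents of $p$ in $q_1,q_2,q_3$ are $i\geq i'\geq i''$ in some order, the factor at $p$ vanishes unless $i=i'$. For $i=i'\geq1$, use $|r_{p^{i''}}|\leq p^{i''}$ and
$$r_{p^i}(n)=p^i\mathbf 1_{p^i\mid n}-p^{i-1}\mathbf 1_{p^{i-1}\mid n}$$
to bound it by $4p^{i''}(p^i,2h)$. With $q=[q_1,q_2,q_3]$ it follows that
$$\frac{|\rho_h(q_1,q_2,q_3)|}{q_1q_2q_3}\ll\frac{(q,2h)}{q^{2-\eps}}.$$
Each $q$ arises from $O(q^\eps)$ triples. So the series converges absolutely, and the terms with $q>R$ contribute $O(N^{1+\eps}/R)$ in absolute value. This proves \eqref{last} and the corollary.

\end{document}
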